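\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Spectrality of integral self-affine tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper decides for which expansions self-affine tiles obey the Fuglede conjecture. Let $A\in M_n(\Z)$ be an expanding matrix with characteristic polynomial $\chi_A$. We first prove that the self-affine tiles $T(A^k,D)$, with $k\ge1$ and $D\subset\Z^n$ arbitrary, are all spectral sets if and only if
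$$\gcd\big(\chi_A(0),\chi_A'(0)\big)=1,$$
that is, if and only if the eigenvalues of $A$ are pairwise coprime algebraic integers. The sufficiency reduces such a tile to a factorization of a finite cyclic group, and then applies Prajapati's recent proof of the Coven--Meyerowitz conjecture. The necessity gives a negative answer to the question whether every self-affine tile is spectral. We then show that for every integer $a\ge2$ and all large $k$ there is a connected self-similar tile in $\R^2$, with contraction ratio $a^{-k}$, which has no orthogonal basis of exponentials.
\end{abstract}

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is a \emph{spectral measure} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\ip{\lambda}{x}}:\lambda\in\Lambda\}$, and $\Lambda$ is then a \emph{spectrum} of $\mu$. A set $\Omega$ of positive measure is a \emph{spectral set} if its normalized Lebesgue measure is spectral. Fuglede \cite{Fug74} proposed the following geometric description:
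\begin{center}
\textit{the spectral sets of $\R^n$ are exactly its translation tiles.}
\end{center}
He proved that lattice tiles are spectral, and the conjecture is true for convex bodies \cite{LM22}. In general it is false, as Tao \cite{Tao04} first showed. Tiles without spectra were found by Kolountzakis and Matolcsi \cite{KM06} for $n\ge5$, by Farkas, Matolcsi and M\'ora \cite{FMM06} for $n\ge3$, and recently by Zhang \cite{Zha26} for $n=2$. On the line, Prajapati \cite{Pra26} has proved the Coven--Meyerowitz conjecture \cite{CM99}, which by \L aba \cite{Lab02} implies that tiles of $\Z$ are spectral.

These counterexamples are unions of cubes built from finite groups, and they leave open what happens to tiles that reproduce themselves under a dilation. That is the subject of this paper.

\subsection{Spectrality of self-affine tiles with arbitrary digit sets}

Let $A\in M_n(\Z)$ be \emph{expanding}, meaning that all its eigenvalues have modulus larger than one. Let $D\subset\Z^n$ satisfy $\#D=|\det A|$. The set
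\begin{equation*}
T=T(A,D)=\Big\{\sum_{k=1}^\infty A^{-k}d_k:d_k\in D\Big\}
\end{equation*}
is the only nonempty compact solution of $AT=T+D$. If its Lebesgue measure $|T|$ is positive, then $T$ is the closure of its interior and tiles $\R^n$ by translations \cite{LW96}. We then call $T$ an (integral) \emph{self-affine tile}, and a \emph{self-similar tile} if $A$ is a similarity. For these sets the Fuglede conjecture is the question whether every self-affine tile is spectral. The classical case is due to Lagarias and Wang.

\begin{theorem}[\cite{LW97}]\label{thmLW}
If $D$ is a complete residue system modulo $A\Z^n$, then $T(A,D)$ tiles $\R^n$ by a lattice. In particular, it is a spectral set.
\end{theorem}

Many tiles have other digit sets, a simple one being $T(4,\{0,1,8,9\})=[0,1]\cup[2,3]$. On the line, their spectrality was studied by Fu, He and Lau \cite{FHL15}. It was proved by An and Lai \cite{AL23} for the bases $p^\alpha q$, and by Li and Rao \cite{LR25} for the bases $p^\alpha q^\beta$, where $p,q$ are primes. Liu, Wang and Zheng \cite{LWZ26}, whose paper is our starting point, proved it when $D$ is a direct sum $\{0,\dots,N-1\}\oplus m\{0,\dots,L-1\}$. In higher dimensions much less is known. An and Lau \cite{AL19} treated the tiles with $A=pI_2$, and Chen, Liu and Zheng \cite{CLZ24} treated digit sets of Sierpi\'nski type. An and He \cite{AH26} recently described all tile digit sets up to iteration, and showed that planar self-affine tiles have periodic tilings. To our knowledge, no non-spectral self-affine tile was known in any dimension.

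Our main result assumes nothing about the form of the digit set or about the dimension. We write $\chi_A(t)=\det(tI-A)$.

\begin{theorem}\label{main}
Let $A\in M_n(\Z)$ be expanding. The self-affine tiles $T(A^k,D)$, where $k\ge1$ and $D\subset\Z^n$, are all spectral sets if and only if
\begin{equation}\label{cond}
\gcd\big(\chi_A(0),\chi_A'(0)\big)=1.
\end{equation}
If \eqref{cond} holds, each of these tiles has a periodic spectrum contained in $\mathbb{Q}^n$. If \eqref{cond} fails, there is a non-spectral tile $T(A^k,D)$ for every sufficiently large $k$.
\end{theorem}

Reducing $\chi_A$ modulo the prime ideals of its splitting field shows that \eqref{cond} holds exactly when the eigenvalues of $A$, listed with multiplicity, are pairwise coprime. For $n=1$ the condition is automatic, and for $n=2$ it reads $\gcd(\det A,\operatorname{tr}A)=1$.

\medskip
\noindent{\bf Strategy of the proof and remarks.}
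\begin{enumerate}[\rm(1)]
\item For the necessity, let a prime $p$ divide both numbers in \eqref{cond}. We construct a tile of a group $\Z_{p^a}^2$ with three complements that have no common spectrum, and we place these complements side by side in one digit set. The idea of mixing incompatible complements comes from \cite{KM06,FMM06,Zha26}. The resulting digit sets have the skew-product form of \cite{AL19,LR25}.

\item These counterexamples tile periodically, so periodicity alone cannot give the sufficiency. We need a periodic tiling whose period group is \emph{cyclic}, and Theorem \ref{rank} supplies one. Its proof uses the spectral measure of a random tiling together with the dilation lemma, as Bhattacharya \cite{Bha20} did in $\Z^2$. The quasi-product structure found there extends the one obtained in \cite{LW97} for complete residue systems.

\item The last step of the sufficiency uses the main theorem of the preprint \cite{Pra26}, which comes with a Lean formalization. The case $n=1$ of Theorem \ref{main} is essentially due to that work. When $\det A$ has at most two distinct prime factors, the published result \cite{CM99} can be used instead. The necessity does not depend on \cite{Pra26}.

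\item The powers of $A$ cannot be omitted from the statement, as Example \ref{ex2} shows. When \eqref{cond} fails, we do not determine the first $k$ for which a non-spectral tile appears.
\end{enumerate}

Two examples illustrate the criterion.

\begin{example}
Let $A=\operatorname{diag}(a_1,\dots,a_n)$ with integers $a_i\ge2$. Then all tiles $T(A^k,D)$ are spectral if and only if $a_1,\dots,a_n$ are pairwise coprime.
\end{example}

\begin{example}\label{ex2}
Let $A$ be multiplication by $a+bi$ on $\Z[i]$, where $a^2+b^2>1$. Then all tiles $T(A^k,D)$ are spectral if and only if $a,b$ are coprime and of opposite parity. For $1+i$ all tiles with $k=1$ are spectral, although this fails for every large $k$.
\end{example}

\begin{proof}
Condition \eqref{cond} becomes $\gcd(a^2+b^2,2a)=1$. For $1+i$ and $k=1$ there are two digits, so the tile is similar to $T(A,\{0,1\})$ and Theorem \ref{thmLW} applies.
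\end{proof}

\subsection{Fuglede conjecture on planar self-similar tiles}

A scalar matrix never satisfies \eqref{cond} when $n\ge2$. Thus the one-dimensional results quoted above do not extend to the plane. The next theorem shows that the failure occurs for a set of bases of positive lower density, and also for connected tiles.

\begin{theorem}\label{plane}
\begin{enumerate}[\rm(i)]
\item For every sufficiently large multiple $N$ of $12$, there is a non-spectral self-similar tile $T(NI_2,D)$.
\item For every integer $a\ge2$ and every sufficiently large $k$, there is a connected non-spectral self-similar tile $T(a^kI_2,D)$.
\end{enumerate}
\end{theorem}

Section \ref{sec2} collects notation and preliminary facts. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{plane} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $e(t)=e^{2\pi it}$, $\Z_q=\Z/q\Z$, $\T^n=\R^n/\Z^n$, and $A^*$ for the transpose of $A$. Lattices have full rank, and a set is \emph{periodic} if it is invariant under a lattice. We call $J$ a \emph{tiling set} of $\Omega$ if $\sum_{j\in J}1_\Omega(x-j)=1$ for almost every $x$. The Fourier transform of a measure and the mask polynomial of a finite set are
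$$\hat\mu(\xi)=\int e(\ip{x}{\xi})\,d\mu(x),\qquad m_D(\xi)=\frac1{\#D}\sum_{d\in D}e(\ip{d}{\xi}).$$
If $\Lambda$ is a spectrum of $\mu$, then $\hat\mu$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. The normalized Lebesgue measure $\mu$ on a tile $T(A,D)$ satisfies
\begin{equation}\label{refine}
\hat\mu(\xi)=m_D(A^{*-1}\xi)\,\hat\mu(A^{*-1}\xi).
\end{equation}

For a prime $p$, let $r_p(A)$ be the multiplicity of $0$ as a root of $\chi_A$ modulo $p$. Then \eqref{cond} says that $r_p(A)\le1$ for all $p$. We have $r_p(A^k)=r_p(A)$, and $r_p$ is additive over the diagonal blocks of a block triangular matrix. For a finite abelian group $G$ put $\operatorname{rank}_pG=\dim_{\mathbb F_p}G/pG$. The corank of $A^k$ modulo $p$ is at most $r_p(A)$, so
\begin{equation}\label{corank}
\operatorname{rank}_p(\Z^n/A^k\Z^n)\le r_p(A)\qquad(k\ge1).
\end{equation}

The next two lemmas are standard, and we include their short proofs.

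\begin{lemma}\label{cover}
Let $R\in M_n(\Z)$ be expanding, and let $D\subset\Z^n$ have $|\det R|$ elements. If $D+RJ=J$ for a nonempty periodic set $J\subset\Z^n$, then $T(R,D)+J=\R^n$. In particular, $T(R,D)$ is a self-affine tile.
\end{lemma}

\begin{proof}
The set $T+J$ is closed and periodic, and $R(T+J)=T+D+RJ=T+J$. Being invariant under $R^{-1}$, it is dense.
\end{proof}

\begin{lemma}\label{density}
Let $\Lambda$ be a spectrum of a bounded set $\Omega$. If a measurable set $\mathcal Q$ satisfies $\#(\Lambda\cap(\mathcal Q+t))\le c$ for all $t\in\R^n$, then $|\Omega||\mathcal Q|\le c$.
\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_{\lambda\in\Lambda}|\hat1_\Omega(t-\lambda)|^2=|\Omega|^2$. Integrating over $t\in\mathcal Q$, we get $|\Omega|^2|\mathcal Q|\le c\int|\hat1_\Omega|^2=c|\Omega|$.
\end{proof}

For $F\subset\Z_M$, identified with a subset of $\{0,\dots,M-1\}$, let $S_F$ be the set of prime powers $s$ such that the cyclotomic polynomial $\Phi_s$ divides $F(z)=\sum_{f\in F}z^f$.

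\begin{theorem}[\cite{CM99,Pra26}]\label{CM}
Let $F\oplus B=\Z_M$.
\begin{enumerate}[\rm(i)]
\item The sets $S_F$ and $S_B$ partition the prime powers dividing $M$, and $\#F=\prod_{s\in S_F}\Phi_s(1)$.
\item If $s_1,\dots,s_k\in S_F$ are powers of distinct primes, then $\Phi_{s_1\cdots s_k}$ divides $F(z)$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Lemma 2.1]{CM99}. Part (ii) is \cite[Theorem 1]{Pra26}, and it is \cite[Theorem B2]{CM99} when $\#F$ has at most two distinct prime factors. We use the theorem through \L aba's spectrum \cite{Lab02}.

\begin{proposition}\label{cyclic}
Let $L\subset\Gamma\subset\Z^n$ be lattices with $\Gamma/L$ cyclic. Suppose that a bounded measurable set $\Omega$ has a tiling set $J\subset\Gamma$ with $J+L=J$. Then $\Omega$ has a periodic spectrum in $\mathbb Q^n$.
\end{proposition}

\begin{proof}
After a rational change of coordinates, $\Gamma=\Z^n$. For almost every $x\in[0,1)^n$, the set $F_x=\{a\in\Z^n:x+a\in\Omega\}$ satisfies $F_x\oplus J=\Z^n$. Hence it projects injectively onto a complement $F$ of $J/L$ in $\Z^n/L\cong\Z_M$.

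Consider the numbers $\sum_{s\in S_F}k_s/s$ with integers $0\le k_s<\Phi_s(1)$. The reduced denominator of a difference of two of them is a product of pairwise coprime elements of $S_F$. By Theorem \ref{CM} they give $\#F$ characters of $\Z_M$ that are orthogonal on $F$, and they depend only on $J$. Thus almost all $F_x$ have a common spectrum $\Lambda_0\subset\mathbb Q^n$, with $\#\Lambda_0=|\Omega|$. For $g\in L^2(\Omega)$,
$$|\Omega|\,\|g\|^2=\sum_{\lambda\in\Lambda_0}\int_{[0,1)^n}\Big|\sum_{a\in F_x}g(x+a)e(\ip{x+a}{\lambda})\Big|^2dx=\sum_{\lambda\in\Lambda_0+\Z^n}|\hat g(\lambda)|^2 .$$
A Parseval frame of unit vectors is an orthonormal basis, so $\Lambda_0+\Z^n$ is a spectrum.
\end{proof}

\section{Spectrality of self-affine tiles}\label{sec3}

The two directions of Theorem \ref{main} are Theorems \ref{nec} and \ref{suf} below.

\subsection{The necessity.}

Our non-spectral tiles are built from the following finite data.

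\begin{definition}\label{obs}
An obstruction of order $q$ consists of a finite set $F\subset\Z^2$ and sets $B_f\subset\{0,\dots,q-1\}^2$, $f\in F$, with the following properties, where
$$s=\frac{q^2}{\#F},\qquad\Psi=\frac1{\#F}\sum_{f\in F}m_{B_f}.$$
\begin{enumerate}[\rm(i)]
\item For each $f\in F$, the sum $F\oplus B_f$ is direct and is a complete residue system modulo $q\Z^2$.
\item No $s$-point set $E\subset\Z_q^2$ satisfies $\Psi((g-g')/q)=0$ for all distinct $g,g'\in E$.
\end{enumerate}
\end{definition}

For $i\in\{-1,0,1\}$ let $\ell_i(z,t)=z+it$. A point of $\Z^2$ is determined by the values $x=\ell_{-1}$ and $y=\ell_1$. These may be any two integers of equal parity, and then $\ell_0=(x+y)/2$.

\begin{lemma}\label{match}
Let $p$ be a prime. There are a power $h>1$ of $p$, complete residue systems $U_{-1},U_0,U_1$ modulo $h$, sets $\Pi_0,\dots,\Pi_{p-1}\subset\Z^2$ and a map $\kappa:U_1\to\Z$ such that:
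\begin{enumerate}[\rm(i)]
\item $\ell_i$ maps $\Pi_j$ bijectively onto $U_i$, for all $i$ and $j$;
\item if points $a_j\in\Pi_j$, $0\le j<p$, have the same value of $\ell_{-1}$, then the numbers $\kappa(\ell_1(a_j))$ are distinct modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=2$ take $h=8$, $\kappa(y)=\lfloor y/2\rfloor$ and the points below.
$$\begin{array}{c|rrrrrrrr}
\ell_{-1}&0&1&2&-5&4&-3&6&7\\ \hline
\ell_0\text{ on }\Pi_0&0&2&3&1&5&7&4&6\\
\ell_1\text{ on }\Pi_0&0&3&4&7&6&17&2&5\\ \hline
\ell_0\text{ on }\Pi_1&1&3&4&6&2&0&5&7\\
\ell_1\text{ on }\Pi_1&2&5&6&17&0&3&4&7
\end{array}$$
Property (i) is visible. In each column the two values of $\ell_1$ differ by $2$ modulo $8$, which gives (ii).

For $p=2c+1$ put $I=\{-c,\dots,c\}$. Given $a\in I$ and $\epsilon=\pm1$, let $a^\epsilon\in I$ be congruent to $a+\epsilon c$ modulo $p$. The product of $a$ and $a^\epsilon$ is not positive, so $a+a^\epsilon\in I$. Hence both $a\mapsto a^\epsilon$ and $a\mapsto a+a^\epsilon$ permute $I$. Let $\Pi_j$ consist of the points with
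$$x=2\sum_{k=0}^{p-2}a_kp^k,\qquad y=2\sum_{k=0}^{p-2}a_k^{\epsilon_k}p^k\qquad(a_k\in I),$$
where $\epsilon_k=1$ for $k<j$ and $\epsilon_k=-1$ for $k\ge j$. Then (i) holds with $h=p^{p-1}$, $U_0=\sum_{k=0}^{p-2}p^kI$ and $U_{\pm1}=2U_0$. Let $\kappa(y)$ be the sum of the digits of $y/2$ in this expansion. On $\Pi_j$ it is congruent to $\sum a_k+c(2j-p+1)$ modulo $p$, which proves (ii).
\end{proof}

The summation argument in the next proof is a relative of the one which shows that a cyclic group of even order has no complete mapping \cite{HP55}.

\begin{proposition}\label{pobs}
For every prime $p$ there is an obstruction whose order is a power of $p$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{match}. Put $Q=ph^2$, $q=p^2Q=p^3h^2$ and
$$F=\big\{(z+pQj,\ t+Q\kappa(z+t)):(z,t)\in\Pi_j,\ 0\le j<p\big\}.$$
With $x=z-t$ and $y=z+t$, the values of $\ell_{-1},\ell_0,\ell_1$ at this point of $F$ are
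$$x-Q\kappa(y)+pQj,\qquad z+pQj,\qquad y+Q\kappa(y)+pQj.$$
Set $Q_{-1}=Q$ and $Q_0=Q_1=pQ$. By Lemma \ref{match}, each class modulo $h$ contains exactly $p$ of the values of $\ell_i$ on $F$. These $p$ values are congruent modulo $Q_i$ and distinct modulo $pQ_i$. Therefore $\#F=ph$ and
$$\ell_i(F)\oplus C_i=\Z,\qquad\text{where }C_i=h\{0,\dots,Q_i/h-1\}+pQ_i\Z.$$
So each set $B^{(i)}=\ell_i^{-1}(C_i)\cap\{0,\dots,q-1\}^2$ is a complement of $F$ modulo $q$. Choose each $B_f$ among these three sets, using each at least once.

Let $u_i=(1,i)$. Summing geometric series shows that, for $g\in\Z_q^2$, the value $m_{B^{(i)}}(g/q)$ is nonzero exactly on
$$Y_i=\{au_i:a\in\Z_q,\ \text{the order of $a$ divides $h$ or equals $pQ_i$}\},$$
and that it equals $1$ when the order of $a$ divides $h$. A point lying in two of the sets $Y_i$ has order at most $2$, so there the nonzero masks all equal $1$. Hence $\Psi(g/q)\ne0$ on $Y_{-1}\cup Y_0\cup Y_1$.

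Suppose that a set $E$ violates Definition \ref{obs}(ii). Put
$$K=\tfrac qh\Z_q^2,\qquad H_i=\langle\tfrac qhu_i\rangle,\qquad w_{-1}=pu_{-1},\quad w_0=u_0,\quad w_1=u_1.$$
The set $H_i+\{0,\dots,p-1\}w_i$ has $ph$ elements, and its differences lie in $Y_i$. Since $\#E=q^2/(ph)$, it follows that
\begin{equation}\label{Etile}
E\oplus H_i\oplus\{0,\dots,p-1\}w_i=\Z_q^2 .
\end{equation}
Write $E_g=E\cap(g+K)$, and let $S(g)\in\Z_q^2$ be the sum of the elements of $E_g$. The form $\lambda_i(g)=g_2-ig_1$ has kernel $\langle u_i\rangle$. Intersecting \eqref{Etile} with $g+K$, we see that $\lambda_i$ is a bijection
\begin{equation}\label{bij}
E_g\sqcup E_{g-w_i}\sqcup\dots\sqcup E_{g-(p-1)w_i}\longrightarrow\lambda_i(g)+\tfrac qh\Z_q.
\end{equation}
The right side is unchanged when $g$ is replaced by $g-w_i$. So $\#E_g$ and $\lambda_i(S(g))$ have period $pw_i$. In particular, $\#E_g$ has periods $pu_0$ and $pu_1$, and hence period $w_{-1}$. Then \eqref{bij} gives $\#E_g=h/p$, and so
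\begin{equation}\label{sum}
S(g)\in\tfrac hpg+K.
\end{equation}

Since $p^2u_i$ is a period of $\lambda_i\circ S$, there are functions $\varphi_i:p^2\Z_q\to\Z_q$ with $\varphi_i(0)=0$ and
$$\lambda_i(S(g)-S(0))=\varphi_i(\lambda_i(g))\qquad(g\in p^2\Z_q^2).$$
The identity $\lambda_{-1}+\lambda_1=2\lambda_0$ yields
$$\varphi_{-1}(2a-a')+\varphi_1(a')=2\varphi_0(a)\qquad(a,a'\in p^2\Z_q).$$
Taking $a=0$ gives $\varphi_{-1}(-a')=-\varphi_1(a')$. Thus $\varphi_1(a')-\varphi_1(a'-2a)$ does not depend on $a'$. We may choose $a\in p^2\Z_q$ with $2a=p^3$, and we obtain
$$\varphi_1(hp^3)=h\varphi_1(p^3).$$
The left side is $0$, because $hp^3=q/h$ and $S$ is $K$-periodic. By \eqref{sum}, $\varphi_1(p^3)\equiv hp^2$ modulo $q/h$, so the right side is $h^2p^2=q/p\neq0$. This is a contradiction.
\end{proof}

We now pass from an obstruction of order $q$ to $\R^n$, $n\ge2$. Regard $\Z^2$ as $\Z^2\times\{0\}\subset\Z^n$. For a multiple $M=qr$ of $q$, put
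\begin{equation}\label{data}
\begin{gathered}
S_r=\{0,\dots,r-1\}^2,\qquad P_f=B_f+qS_r,\\
L=M\Z^2\times\Z^{n-2},\qquad J=F+L.
\end{gathered}
\end{equation}
Then $P_f\oplus J=\Z^n$, $\#P_f=sr^2$, and $J$ has density $1/(sr^2)$. Fix $0<\theta<1$ with $s\theta^n>s-1$. Let $\mathcal K_M$ be the set of all $(g/q+\eta,\zeta)\in\R^2\times\R^{n-2}$ with
$$g\in\Z^2,\quad\|g\|_\infty<q,\quad\Psi(g/q)\ne0,\quad\|\eta\|_\infty\le\theta/M,\quad\|\zeta\|_\infty\le\theta.$$
This is a compact subset of $(-1,1)^n$ on which $m_{S_r}(q\xi)$ has no zero. By continuity there is $M_0$ such that $|\Psi|$ has a positive lower bound on $\mathcal K_M$, uniformly for $M\ge M_0$. The counting in the next lemma follows \cite{KM06}.

\begin{lemma}\label{cert}
If $\Omega$ is bounded and measurable, $\Omega+J=\R^n$, and $\hat1_\Omega$ has no zero on $\mathcal K_M$, then $\Omega$ is not spectral.
\end{lemma}

\begin{proof}
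The covering assumption gives $|\Omega|\ge sr^2$. Let
$$\mathcal Q=\bigcup_{g\in\{0,\dots,q-1\}^2}\big(g/q+[0,\theta/M]^2\big)\times[0,\theta]^{n-2},\qquad|\mathcal Q|=\theta^n/r^2.$$
Suppose that $\Lambda$ is a spectrum. The difference of two distinct points of $\Lambda\cap(\mathcal Q+t)$ is not in $\mathcal K_M$, so the labels $g,g'$ of their boxes satisfy $\Psi((g-g')/q)=0$. In particular $g\ne g'$. By Definition \ref{obs}(ii) there are at most $s-1$ such points. Lemma \ref{density} now gives $s\theta^n\le s-1$, which is false.
\end{proof}

\begin{proposition}\label{transfer}
Fix an obstruction and $M=qr\ge M_0$. For $j\in f+L$ write $P_j=P_f$. Given an expanding $R\in M_n(\Z)$ with $R\Z^n\subset L$, define
\begin{equation}\label{digits}
J_R=J\cap R[0,1)^n,\qquad D=\bigcup_{j\in J_R}(j+RP_j).
\end{equation}
Then $T(R,D)$ is a self-affine tile. It is not spectral when $\|R^{-1}\|$ is small enough.
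\end{proposition}

\begin{proof}
The set $J_R$ represents $J$ modulo $R\Z^n$. Hence $\#D=|\det R|$ and
$$D+RJ=\bigcup_{j\in J_R}\big(j+R(P_j+J)\big)=J_R+R\Z^n=J.$$
By Lemma \ref{cover}, $T=T(R,D)$ is a tile and $T+J=\R^n$.

Let $\|R^{-1}\|\to0$. The sets $R^{-1}D$ and $T$ remain in a fixed bounded set, so $\hat\mu(R^{*-1}\xi)\to1$ locally uniformly. For each $f$, the points of $R^{-1}(f+L)$ in $[0,1)^n$ become equidistributed. Therefore
\begin{equation}\label{limit}
m_D(R^{*-1}\xi)=\frac1{\#J_R}\sum_{j\in J_R}e(\ip{R^{-1}j}{\xi})\,m_{P_j}(\xi)\longrightarrow\hat1_{[0,1]^n}(\xi)\,\Psi(\xi)\,m_{S_r}(q\xi)
\end{equation}
locally uniformly. The limit has no zero on the compact set $\mathcal K_M$. The conclusion follows from \eqref{refine} and Lemma \ref{cert}.
\end{proof}

\begin{theorem}\label{nec}
If \eqref{cond} fails, then for every sufficiently large $k$ there is a non-spectral self-affine tile $T(A^k,D)$.
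\end{theorem}

\begin{proof}
There is a prime $p$ with $r_p(A)\ge2$. Take the obstruction of Proposition \ref{pobs}, and a power $M\ge\max\{q,M_0\}$ of $p$. By Fitting's lemma, $\Z_M^n$ is the direct sum of a submodule on which $A$ is nilpotent and a submodule on which $A$ is invertible. Both are free over $\Z_M$, and reduction modulo $p$ shows that the first has rank $r_p(A)$.

Consequently there is a surjection $\Z^n\to\Z_M^2$ whose kernel contains $A^k\Z^n$ for all large $k$. In a suitable basis of $\Z^n$, this kernel is the lattice $L$ of \eqref{data}. Since $\|A^{-k}\|\to0$, Proposition \ref{transfer} applies with $R=A^k$.
\end{proof}

\subsection{The sufficiency.}

We use induction on the dimension. Sections of a self-affine tile need not be self-affine, so we allow the digit set to change from one level to the next.

Let $b=|\det A|$, and let $(D^i)_{i\in\mathcal I}$ be a finite list of $b$-element subsets of $\Z^n$, with repetitions allowed. For $\omega\in\mathcal I^{\mathbb N}$ with independent uniform letters, and for a word $w=w_1\cdots w_k$, put
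$$T_\omega=\sum_{j\ge1}A^{-j}D^{\omega_j},\qquad D^w=A^{k-1}D^{w_1}+\dots+AD^{w_{k-1}}+D^{w_k}.$$
Thus $A^kT_{w\omega}=D^w+T_\omega$. We call $(A,(D^i))$ a \emph{tile system} if $\E|T_\omega|>0$.

\begin{theorem}\label{rank}
For every tile system there are lattices $L\subset\Gamma\subset\Z^n$ and a set $J\subset\Gamma$ with $J+L=J$, such that $J$ is a tiling set of almost every $T_\omega$ and
$$\operatorname{rank}_p(\Gamma/L)\le r_p(A)\quad\text{for every prime }p.$$
\end{theorem}

Translating the digit sets only translates $T_\omega$, so we assume $0\in D^i$. Let
$$\Delta=\bigcup_w(D^w-D^w).$$
The group generated by $\Delta$ is $A$-invariant and contains all digits. It has full rank because $\E|T_\omega|>0$. Using a basis of this group, we assume from now on that $\Delta$ \emph{generates} $\Z^n$. This does not change $\chi_A$.

Let $\X$ be the family of all $X\subset\Z^n$ that satisfy $X-X\subset\Delta$ and are tiling sets of almost every $T_\omega$. The sets
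$$F_{x,\omega}=\{a\in\Z^n:x+a\in T_\omega\},\qquad x\in[0,1)^n,$$
take finitely many values. We call a value a \emph{fibre} if it occurs for a set of $(x,\omega)$ of positive measure. The tiling condition on $X$ means that $F\oplus X=\Z^n$ for every fibre $F$. So $\X$ is a compact translation invariant subset of $\{0,1\}^{\Z^n}$.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item For each word $w$ of length $k$ we have $\#D^w=b^k$, and almost surely the sets $T_\omega+d$, $d\in D^w$, are disjoint in measure. Moreover, $|T_\omega|$ is almost surely a constant $\nu$.
\item Every fibre has $\nu$ elements, and $\X\ne\emptyset$.
\item If $X\in\X$, then the sum $D^w+A^kX$ is direct and belongs to $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
$$b^k|T_{w\omega}|=|D^w+T_\omega|\le\#D^w\,|T_\omega|\le b^k|T_\omega|.$$
The two ends have the same average over $w$ and $\omega$, so equality holds almost surely. In particular $|T_\omega|$ is shift invariant, hence almost surely constant.

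(ii) Let $G_k(x)=\{a\in\Z^n:x+a\in A^kT_\omega\}$. By (i), for almost every $(x,\omega)$ with $x\in[0,1)^n$,
$$G_k(x)=D^{\omega_1\cdots\omega_k}\oplus F_{x,\omega'},\qquad\omega'=\omega_{k+1}\omega_{k+2}\cdots.$$
Translation is continuous in $L^1$, so uniformly for bounded $y$,
\begin{equation}\label{folner}
b^{-k}\int_{[0,1)^n}\#\big(G_k(x)\triangle G_k(x+y)\big)\,dx=|T_\omega\triangle(T_\omega-A^{-k}y)|\to0.
\end{equation}
The mean of $b^{-k}\#G_k(x+y)$ over $y\in[0,1)^n$ is $\nu$. Hence $\#F_{x,\omega'}\to\nu$ in $L^1$. Its distribution does not depend on $k$, so every fibre has $\nu$ elements.

Taking $y\in\Z^n$ in \eqref{folner}, we see that the sets $D^w\oplus F$, with $F$ a fibre, contain arbitrarily large cubes of $\Z^n$. Translate and pass to a limit. This gives a fibre $F$ and a set $X$ with $F\oplus X=\Z^n$ and $X-X\subset\Delta$. For any fibre $F'$, the sum $F'+X$ is direct by (i), and therefore has density one. The intersection of these finitely many sums contains arbitrarily large cubes, so a limit of translates of $X$ belongs to $\X$.

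(iii) This follows from (i) and $T_\omega+D^w+A^kX=A^k(T_{w\omega}+X)$, together with $A^k\Delta+D^w-D^w\subset\Delta$.
\end{proof}

Given a stationary random set $X\in\X$, form $D^i+AX+u$, where $i$ is uniform in $\mathcal I$, $u$ is uniform in a complete residue system modulo $A\Z^n$, and all choices are independent. This defines a continuous affine self-map of the translation invariant probability measures on $\X$. We fix a fixed point $\mathbb P$ of this map. Let $\sigma$ be the positive measure on $\T^n$ with
$$\gamma(x):=\mathbb P(0\in X,\ x\in X)=\int e(\ip{x}{\xi})\,d\sigma(\xi)\qquad(x\in\Z^n).$$
The correspondence
\begin{equation}\label{iso}
1_X(x)\longleftrightarrow e(\ip{x}{\xi})
\end{equation}
extends to an isometry between a closed subspace of $L^2(\mathbb P)$ and $L^2(\sigma)$.

The invariance of $\mathbb P$ gives
$$\gamma(x)=b^{-k}\,\E_w\sum_{d,d'\in D^w}\gamma\big(A^{-k}(x+d-d')\big),$$
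where $w$ is uniform among words of length $k$, and $\gamma=0$ off $\Z^n$. Comparing Fourier coefficients, we get for every Borel set $E\subset\T^n$
\begin{equation}\label{ruelle}
\sigma(E)=\E_w\int\sum_{\eta\in E,\ A^{*k}\eta=\xi}|m_{D^w}(\eta)|^2\,d\sigma(\xi).
\end{equation}
The sets $A^{-k}D^w$ are uniformly bounded. So there is $c_0$ such that each class modulo $A^k\Z^n$ contains at most $c_0$ points of $D^w$. By Parseval's identity on $\Z^n/A^k\Z^n$, the inner sum in \eqref{ruelle} is at most $c_0$. Hence
\begin{equation}\label{push}
\sigma(E)\le c_0\,\sigma(A^{*k}E)\qquad(k\ge1).
\end{equation}
Let $\mathcal N=\bigcup_k\ker A^{*k}\subset\T^n$. By a \emph{torsion coset} we mean a translate of a subtorus, possibly $\{0\}$, by a point of finite order.

\begin{lemma}\label{support}
\begin{enumerate}[\rm(i)]
\item For every subtorus $V\neq\{0\}$, the restriction $\sigma|_V$ is carried by finitely many torsion cosets of dimension less than $\dim V$.
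\item There is $k_0$ such that $\sigma(\mathcal N\setminus\ker A^{*k_0})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a translate of a fibre with $0\in F$. We recall the dilation argument of \cite{Tij95,CM99,Bha20}. If a prime $r$ does not divide $\nu$, then
$$1_{rF}*1_X\equiv1_F^{*r}*1_X=\nu^{r-1}\equiv1\pmod r.$$
The left side is a nonnegative integer with expectation $1$, so it equals $1$ almost surely. By iteration this holds for all positive $r$ coprime to $\nu$. Applying \eqref{iso} to differences of translates, we find that $m_F(r\xi)=0$ for all such $r$ and $\sigma$-almost every $\xi\neq0$.

(i) Average over $r=1+t\nu$, $t\ge0$. For $\sigma$-almost every $\xi\ne0$ this gives
$$\sum_{f\in F,\ e(\nu\ip{f}{\xi})=1}e(\ip{f}{\xi})=0.$$
If $\xi\in V$, then each $f\in F$ that annihilates $V$, including $f=0$, contributes $1$. So $e(\nu\ip{f}{\xi})=1$ for some $f\in F$ that does not annihilate $V$. These equations define finitely many proper closed subgroups of $V$.

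(ii) We use the Noetherian argument of An and He \cite{AH26}. The algebraic sets
$$Z_k=\{\xi:m_F(A^{*j}\xi)=0\text{ for }0\le j<k\}$$
decrease, so they are constant from some $k_0$ on. Since $m_F(0)=1$, we have $Z_{k_0}\cap\mathcal N=\emptyset$. By \eqref{push}, the images of an atom of $\sigma$ are atoms. Hence every atom $\xi$ with $A^{*k_0}\xi\ne0$ lies in $Z_{k_0}$. As $\mathcal N$ is countable, (ii) follows.
\end{proof}

\emph{Passing to a power} means replacing the system by $(A^k,(D^w)_{|w|=k})$. This changes neither the law of $T_\omega$ nor $\Delta$, $\X$, $\mathcal N$ and $r_p$, and we may keep $\mathbb P$, $c_0$ and $k_0$. The following proposition is the main step.

\begin{proposition}\label{quasi}
Suppose that $\sigma(\T^n\setminus\mathcal N)>0$. After passing to a power and changing the basis of $\Z^n$, we have $\Z^n=\Z^{n_1}\times\Z^{n_2}$ with $n_1,n_2\ge1$,
\begin{equation}\label{block}
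A=\begin{pmatrix}A_1&*\\0&A_2\end{pmatrix},
\end{equation}
and every $D^i$ meets every coset of $\Z^{n_1}\times\{0\}$ in either $0$ or $|\det A_1|$ points.
\end{proposition}

\begin{proof}
\textbf{Step 1: an invariant torsion coset.}
Let $\sigma'$ be the restriction of $\sigma$ to $\T^n\setminus\mathcal N$. Choose a torsion coset $C$ of least dimension with $\sigma'(C)>0$. Its images $A^{*k}C$ have the same dimension, and $\sigma'(A^{*k}C)\ge\sigma'(C)/c_0$ by \eqref{push}. Two distinct images meet in a finite union of torsion cosets of smaller dimension, which is $\sigma'$-null. So there are only finitely many images.

After replacing $C$ by an image and passing to a power, we have $A^*C=C$. Write $C=\tau+V$ with $V$ a subtorus. Since $A^*-I$ maps $V$ onto $V$, we may take $A^*\tau=\tau$, and then $\tau$ has finite order. Lemma \ref{support}(i) and the minimality of $\dim C$ give $\sigma'(V)=0$. Thus $0\notin C$, and $C\cap\mathcal N=\emptyset$ by invariance. We have shown:
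\begin{enumerate}[\rm(a)]
\item $\sigma(C)>0$, and every torsion coset properly contained in $C$ is $\sigma$-null;
\item $\sigma|_V$ is carried by $\ker A^{*k_0}$.
\end{enumerate}
The annihilator $W\subset\Z^n$ of $V$ is a nonzero $A$-invariant direct summand. Choose a basis with $W=\Z^{n_1}\times\{0\}$. Then \eqref{block} holds, with $n_2=0$ allowed for the moment. Put $b_j=|\det A_j|$, and let $\bar x\in\Z^{n_2}$ denote the second component of $x$. The character $\psi(x)=e(\ip{x}{\tau})$ satisfies $\psi\circ A=\psi$.

\medskip
\textbf{Step 2: $\psi=1$ on $\Delta\cap W$.}
For a word $w$ of length $k$, put
$$a_w=b^{-k}\sum_{y\in\Z^{n_2}}\Big|\sum_{d\in D^w,\ \bar d=y}\psi(d)\Big|\le1.$$
Since $D^{ww'}=A^{|w'|}D^w\oplus D^{w'}$, we have $a_{ww'}\le a_wa_{w'}$.

The preimages in $C$ of a point $\xi\in C$ form a coset $\eta_0+(V\cap\ker A^{*k})$. The group $V\cap\ker A^{*k}$ is dual to $\Z^n/(W+A^k\Z^n)$, which has order $b_2^k$. By Parseval's identity,
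$$\sum_{\eta\in C,\ A^{*k}\eta=\xi}|m_{D^w}(\eta)|^2=\frac{b_2^k}{b^{2k}}\sum_{O}\Big|\sum_{d\in D^w\cap O}e(\ip{d}{\eta_0})\Big|^2,$$
where $O$ runs over the classes modulo $W+A^k\Z^n$. Each inner sum has at most $c_0b_1^k$ terms. The absolute values of the inner sums add up to at most $b^ka_w$, because $e(\ip{d}{\eta_0-\tau})$ depends only on $\bar d$. So the right side is at most $c_0a_w$.

Now \eqref{ruelle} gives $\sigma(C)\le c_0\,\sigma(C)\,\E_wa_w$ for every $k$. By submultiplicativity, $a_w=1$ for all words. This means that $\psi=1$ on $\Delta\cap W$. Since $\Delta$ generates $\Z^n$ and $\tau\ne0$, we also get $n_2\ge1$.

\medskip
\textbf{Step 3: the densities of the sections.}
Let $X_y=\{x\in X:\bar x=y\}$. By Step 2, $\psi$ takes a single value $\phi_X(y)$ on each nonempty $X_y$. By the ergodic theorem for the action of $W$, almost surely each $X_y$ has a density $\rho_X(y)$, which is the same along the dilates of each parallelepiped $A_1^{-k}[-1,1]^{n_1}$. This density is the conditional expectation of $1_X(x)$, for any $x$ with $\bar x=y$, given the $W$-invariant sets. So almost surely it is positive whenever $X_y\neq\emptyset$. For $X'=D^w\oplus A^kX$ we have
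\begin{equation}\label{rho}
\rho_{X'}(y)=b_1^{-k}\sum_{d\in D^w}\ \sum_{y':\,A_2^ky'+\bar d=y}\rho_X(y').
\end{equation}
By the choice of $\mathbb P$, a translation invariant almost sure property of $X$ also holds almost surely for all of the sets $X'$.

Under \eqref{iso}, $\rho_X(y)$ corresponds to $e(\ip{(0,y)}{\xi})1_V(\xi)$. By (b), the function $\rho_X$ is almost surely periodic under $L_0=A_2^{k_0}\Z^{n_2}$, and so is its support $\bar X$. Its mean value is $1/\nu$, since $\sum_{f\in F}\rho_X(y-\bar f)=1$ for any fibre $F$.

Take $k=k_0$ in \eqref{rho} and average over a coset of $L_0$, on which $\rho_{X'}$ is constant. This shows that $\nu b_1^{k_0}\rho_{X'}$ is integer valued. Since $X$ is distributed as a random translate of $X'$ with $w$ uniform, almost surely
\begin{equation}\label{rational}
\nu b_1^{k_0}\rho_X(y)\in\Z\qquad(y\in\Z^{n_2}).
\end{equation}

\medskip
\textbf{Step 4: overlapping sections form finite clusters.}
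Join $y,y'\in\bar X$ by an edge if
$$A_2^ky+\bar d=A_2^ky'+\bar d'$$
for some word $w$ of length $k$ and some $d,d'\in D^w$. We claim that almost surely all components of this graph are finite.

Since $D^w+A^kX\in\X$, such an edge forces $\phi_X(y)\psi(d)=\phi_X(y')\psi(d')$. For $l\in L_0$, the same digits join $y+l$ to $y'+l$. So $\phi_X(y+l)/\phi_X(y)$ is constant on each component. An infinite component contains two points $y$ and $y+l_0$ with $0\ne l_0\in L_0$. Taking $l=tl_0$, we then get $\phi_X(y+tl_0)=\zeta^t\phi_X(y)$ for all $t\in\Z$, where $\zeta$ is a root of unity. Thus $\rho_X\overline{\phi_X}$ is a nonzero constant on $y+\Z l_1$ for some $l_1\ne0$.

Suppose that this happens with positive probability. By countability we may fix $y$ and $l_1$. Under \eqref{iso}, the variable $\rho_X(y)\overline{\phi_X(y)}$, taken to be $0$ if $X_y=\emptyset$, corresponds to $e(\ip{(0,y)}{\xi-\tau})1_C(\xi)$. The squared $L^2(\mathbb P)$-norms of its averages along $y+\Z l_1$ therefore tend to
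$$\sigma\{\xi\in C:e(\ip{(0,l_1)}{\xi-\tau})=1\},$$
which is zero by (a). But on an event of positive probability these averages all equal the nonzero number $\rho_X(y)\overline{\phi_X(y)}$. This contradiction proves the claim.

\medskip
\textbf{Step 5: Gauss's lemma.}
Fix a typical $X$, a component $Y$ of its graph, and an index $i$. Consider the Laurent polynomials
$$P(z)=b_1^{-1}\sum_{d\in D^i}z^{\bar d},\qquad G(z)=\sum_{y\in Y}\rho_X(y)z^y,$$
which have rational coefficients. Write $P_j$ and $G_j$ for the results of applying $A_2^j$ to all exponents. Let $w=i\cdots i$ have length $k$. As $Y$ is a component, \eqref{rho} shows that the nonzero coefficients of $G_kP_0\cdots P_{k-1}$ are values of $\rho_{X'}$. By \eqref{rational} for $X'$ and the multiplicativity of the content,
$$\nu b_1^{k_0}\operatorname{cont}(G)\operatorname{cont}(P)^k\in\Z\qquad(k\ge1).$$
So the rational number $\operatorname{cont}(P)$ is an integer. In other words, $D^i$ meets each coset of $W$ in a multiple of $b_1$ points, and its projection $\bar D^i$ has at most $b_2$ elements.

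The projection $\bar T_\omega=\sum_jA_2^{-j}\bar D^{\omega_j}$ almost surely has positive measure, and
$$b_2\,\E|\bar T_\omega|\le(\E_i\#\bar D^i)\,\E|\bar T_\omega|.$$
Hence $\#\bar D^i=b_2$ for every $i$, and each nonempty section of $D^i$ has exactly $b_1$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose first that $\sigma(\T^n\setminus\mathcal N)=0$. By Lemma \ref{support}(ii) and \eqref{iso}, almost every $X\in\X$ is invariant under $L=A^{k_0}\Z^n$. We take $J=X$ and $\Gamma=\Z^n$, and apply \eqref{corank}. By Proposition \ref{quasi}, this covers the case $n=1$.

Otherwise we use Proposition \ref{quasi} and induction on $n$. The projected system $(A_2,(\bar D^i))$ is a tile system. By Lemma \ref{basic}(i), for almost every $\omega$, almost every $t\in\bar T_\omega$ has a unique expansion $t=\sum_jA_2^{-j}y_j$ with $y_j\in\bar D^{\omega_j}$. The same lemma shows that if $t$ is uniform in $\bar T_\omega$, then the pairs $(\omega_j,y_j)$ are independent and uniform in $\{(i,y):y\in\bar D^i\}$. The section of $T_\omega$ above $t$ is a translate of
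$$\sum_{j\ge1}A_1^{-j}D^{\omega_j,y_j},\qquad D^{i,y}=\{a\in\Z^{n_1}:(a,y)\in D^i\}.$$
By Fubini's theorem, $(A_1,(D^{i,y}))$ is also a tile system.

Let $(L_1,\Gamma_1,J_1)$ and $(L_2,\Gamma_2,J_2)$ be given by the induction hypothesis for the systems with matrices $A_1$ and $A_2$. Almost surely, $J_2$ is a tiling set of $\bar T_\omega$, and $J_1$ is a tiling set of almost every nonempty section of $T_\omega$. Hence $J=J_1\times J_2$ is a tiling set of $T_\omega$. With $L=L_1\times L_2$ and $\Gamma=\Gamma_1\times\Gamma_2$, we have $\operatorname{rank}_p(\Gamma/L)\le r_p(A_1)+r_p(A_2)=r_p(A)$.
\end{proof}

\begin{theorem}\label{suf}
If \eqref{cond} holds, then every self-affine tile $T(A^k,D)$ has a periodic spectrum in $\mathbb Q^n$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{rank} to $A^k$ and the list consisting of $D$ alone. Since $r_p(A^k)\le1$ for every $p$, the group $\Gamma/L$ is cyclic. Proposition \ref{cyclic} gives the spectrum.
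\end{proof}

\section{Spectrality of planar self-similar tiles}\label{sec4}

In this section $n=2$, and we use the notation \eqref{data}. The two parts of Theorem \ref{plane} are Propositions \ref{bases} and \ref{connected}.

\begin{proposition}\label{bases}
Given an obstruction of order $q$, let $N=qr$ and
$$D=\Big(\bigcup_{f\in F}(f+NB_f)\Big)\oplus Nq\{0,\dots,r-1\}^2.$$
For all large $r$, the set $T(NI_2,D)$ is a non-spectral self-similar tile. One may take $q=12$.
\end{proposition}

\begin{proof}
Take $M=N$. As in Proposition \ref{transfer}, $\#D=N^2$ and $D+NJ=J$, so $T$ is a tile and $T+J=\R^2$. Put
$$\Psi_N(\xi)=\frac1{\#F}\sum_{f\in F}e(\ip{f}{\xi}/N)\,m_{B_f}(\xi).$$
Applying \eqref{refine} twice gives
$$\hat\mu(\xi)=\Psi_N(\xi)\,\Psi_N(\xi/N)\,\hat\mu(\xi/N^2)\,m_{S_r}(q\xi)\,m_{S_r}(\xi/r).$$
The tile lies within distance $O(N)$ of the origin. So the first three factors tend uniformly on $[-1,1]^2$ to $\Psi(\xi)$, $1$ and $1$. The last two factors have no zero on $\mathcal K_N$. Hence Lemma \ref{cert} applies for large $r$.

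For $q=12$ we use Zhang's example \cite[Lemma 3.2 and Proposition 3.3]{Zha26}. It is a $12$-point subset of $\Z_{12}^2$ with three complements that have no common spectrum in $\Z_{12}^2$. With $\zeta=e(1/12)$, their Fourier transforms at $(u,v)$ are
$$12\cdot1_{u=0},\qquad12\cdot1_{u=v},\qquad(1+\zeta^{3u})(1+\zeta^{6v})(1+\zeta^{4(u+v)}+\zeta^{8(u+v)}).$$
The third is nonnegative when $u=0$ or $u=v$. So a combination with positive weights vanishes only where all three vanish. Using each complement at least once as $B_f$, we obtain an obstruction of order $12$.
\end{proof}

For the second part we use Hata's criterion \cite{Hat85}: $T(A,D)$ is connected if the graph on $D$ that joins $d$ to $d'$ whenever $(T+d)\cap(T+d')\ne\emptyset$ is connected.

\begin{proposition}\label{connected}
Let $a\ge2$ be an integer and $N=a^k$. For all large $k$ there is a connected non-spectral tile $T(NI_2,D)$.
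\end{proposition}

\begin{proof}
Let a prime $p$ divide $a$. Take the obstruction of Proposition \ref{pobs}, with $F$ translated to contain $0$, and fix a power $M\ge\max\{q,M_0\}$ of $p$. We modify the digit set \eqref{digits} for $R=NI_2$. Distances are taken in the maximum norm.

Let $5\epsilon$ be the minimum on $\mathcal K_M$ of the modulus of the limit in \eqref{limit}. Suppose that for a proportion at most $2\epsilon$ of the $j\in J_R$ we replace $P_j$ by another complement of $J$, taken from a finite family independent of $N$. Then $D+NJ=J$ still holds, and $m_D$ changes by at most $4\epsilon$. By the proof of Proposition \ref{transfer}, the new set $T$ is a non-spectral tile for large $N$.

For $c\in\Z^2$ choose a complement $P^c$ of $J$ with $c\in P^c\subset\{c\}\cup[0,M)^2$. To obtain one, translate some $P_f$ and reduce its other points modulo $M$. To \emph{install} a point $j+Nc\in J$, where $j\in J_R$, means to replace $P_j$ by $P^c$. Points that are distinct modulo $N$ can be installed simultaneously, and they become digits. All other digits lie in $\Sigma=[0,MN)^2$.

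Fix a power $K$ of $p$ with $M^4/K^2\le\epsilon$, and take $k$ so large that $K\mid N$. For each $c\in\{0,\dots,M-1\}^2$, install all points of
$$(Mc+K\Z^2)\cap N(c+[0,1)^2).$$
The classes $Mc+K\Z^2$ are distinct and make up a proportion at most $\epsilon$ of $M\Z^2\subset J$. We call them \emph{reserved}. Every cell of the $K$-grid in $\Sigma$ now contains a digit. So any two digits in $\Sigma$ are linked by a chain of digits with steps at most $2K$.

Let $\mathcal V$ be the set of nonzero $v\in J-J$ with $\|v\|_\infty\le3K$. For $v\in\mathcal V$ choose distinct points $t_v\in(0,1)^2$, and segments $I_v$ from $t_v+v$ to a point of $(0,M)^2$. We take them with distinct irrational slopes and in general position, so that together they cover no point of $\T^2$ three times. These choices do not depend on $N$.

Write $v=j_1-j_2$ with $j_1,j_2\in J$. Since $2\epsilon<1$, there is $l\in M\Z^2$ such that $j_2+l$ is within $K$ of $Nt_v$ and neither $j_1+l$ nor $j_2+l$ is in a reserved class. Install
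$$x_v'=j_1+l\in\Sigma,\qquad x_v=j_2+l+Nv.$$
For large $N$ all these points are distinct modulo $N$.

Finally, place marks at spacing $K$ along each segment $NI_v$, starting at $N(t_v+v)$. For one mark after another, install a point of $M\Z^2$ within $K$ of the mark whose class modulo $N$ is still unused. This is possible. There are at least $4(1-\epsilon)K^2/M^2>12$ candidates outside the reserved classes. For large $N$, at most two strands of the segments pass nearby modulo $N$, so at most $10$ candidates are taken by other marks, and at most $2$ by the points $x_v,x_v'$. This stage installs only $O(N)$ points, all with bounded $c$, while $\#J_R$ has order $N^2$. So $T$ is a non-spectral tile.

Now $D\subset J$, and any two digits are linked by a chain of digits with steps in $\mathcal V$. Since $d/(N-1)\in T$ for every digit $d$, we have
$$v=\frac{x_v-x_v'}{N-1}\in T-T\qquad(v\in\mathcal V).$$
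Hence $T+d$ meets $T+d'$ whenever $d-d'\in\mathcal V$, and $T$ is connected by Hata's criterion.
\end{proof}

\end{document}
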